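# Radially weighted $\sigma_k^\alpha$-flows of star-shaped hypersurfaces in hyperbolic and Euclidean space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sheng, Sheng and Yang proved that the flow $\partial_tX=-f(\rho)\sigma_k^\alpha\nu$ contracts strictly horospherically convex hypersurfaces of $\mathbb H^{n+1}$ to a round point. We prove the same conclusion for star-shaped $k$-convex hypersurfaces, which need not be convex, under the sharp condition on $f$ for preserving star-shapedness. All $\alpha>0$ are allowed if $k\le2$, if $n\le 2k+2$, or if $n\le9$. In general we allow $\alpha\le1/k$ and $\alpha>1-2k/n$. For strictly convex data we allow all $n,k,\alpha$. The range of exponents is also new in Euclidean space.

## 1. Introduction

Let $n\ge2$. The ambient space is either $\mathbb H^{n+1}$, with $\varepsilon=1$ and $s(r)=\sinh r$, or $\mathbb R^{n+1}$, with $\varepsilon=0$ and $s(r)=r$. Let $\rho$ be the distance to a fixed point $o$. A closed hypersurface is *star-shaped* if it is a smooth radial graph $\rho:\mathbb S^n\to(0,\infty)$. It is *$k$-convex* if its principal curvatures lie in $\Gamma_k=\{\sigma_1,\dots,\sigma_k>0\}$. It is *strictly $h$-convex* if they all exceed $1$.

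For $1\le k\le n$ and $\alpha>0$ we study
$$\partial_tX=-f(\rho)\,\sigma_k^\alpha\,\nu, \tag{1}$$
where $\nu$ is the outer normal. Put $p=k\alpha$. Throughout, $f$ is smooth and positive on $(0,\infty)$, and for some $\beta\ge1+p$ and $\delta>0$,
$$f(r)=r^\beta(1+O(r^\delta)),\qquad f^{(j)}(r)=O(r^{\beta-j})\quad(j\ge1)\qquad\text{as }r\to0. \tag{F}$$
Set
$$\omega=f^{1/(1+p)},\qquad \mu=\beta-1-p,\qquad \gamma_0=\tbinom nk^\alpha .$$
Let $\lambda(t)$ solve $\lambda'=\gamma_0\lambda^{1-\mu}$ with $\lambda(0)=1$. The normalized time $\tau$ is defined by $\lambda=e^{\gamma_0\tau}$.

### Previous results

In $\mathbb H^{n+1}$, Sheng–Sheng–Yang [SSY] proved that $\lambda\rho$ converges smoothly to a constant, at an unspecified exponential rate in $\tau$. They assume that $M_0$ is strictly $h$-convex, that $\omega''\ge\frac12\tanh(r/2)\,\omega'$, and conditions at $r=0$ which imply (F). Hong [H] treated a related flow with an added conformal field, for $f=\sinh^\beta r$ and $\beta>1+p$. The data there are uniformly convex, or mean convex and star-shaped when $k=1$.

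In $\mathbb R^{n+1}$, Li–Sheng–Wang [LSW] treated convex data with $f=r^\beta$ and $\alpha=1$. Li–Xu–Zhang [LXZ], and Sheng–Yang [SY] for more general weights, treated star-shaped $k$-convex data. For $k\ge2$ they need $\alpha\in\{1/k\}\cup[1,\infty)$.

### Results

**Theorem 1.** *Let $M_0$ be star-shaped and $k$-convex. Assume (F) and one of the following.*

- **(A)** *$f/s^{1+p}$ is nondecreasing, and at least one of $k\le2$, $\alpha\le1/k$, $\alpha>1-2k/n$ holds.*
- **(B)** *$k=n$.*
- **(C)** *$M_0$ is strictly convex and $\omega''\ge\varepsilon\omega$.*
- **(D)** *$\varepsilon=1$, $M_0$ is strictly $h$-convex, and $\omega''\ge\frac12\tanh(r/2)\,\omega'$.*

*Then (1) has a smooth, star-shaped, $k$-convex solution for all $t\ge0$, and it contracts to $o$. Strict convexity is preserved in (B) and (C), and strict $h$-convexity in (D). There are $c>0$ and $R_\infty>0$, with $R_\infty=1$ if $\beta>1+p$, such that for every $j$*
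$$\|\lambda\rho-R_\infty\|_{C^j(\mathbb S^n)}\le C_je^{-c\tau},\qquad \|D(\lambda\rho)\|_{C^j(\mathbb S^n)}\le C_je^{-(\beta-1)\gamma_0\tau}. \tag{2}$$

**Proposition 2.** *If $k<n$ and $(f/s^{1+p})'<0$ somewhere, then some star-shaped $k$-convex hypersurface ceases to be star-shaped under (1).*

Case (D) recovers the main theorems of [SSY]. The improvements are as follows.

- Case (A) replaces $h$-convexity by $k$-convexity and star-shapedness. By Proposition 2, its condition on $f$ is sharp for $k<n$.
- In $\mathbb R^{n+1}$, case (A) adds all $\alpha<1/k$ and all positive $\alpha\in(1-2k/n,1)$ to the range of [LXZ, SY]. For $k=2$ it gives all $\alpha>0$.
- Case (B) needs no structural condition on $f$.
- Case (C) replaces $h$-convexity by convexity for all $n,k,\alpha$.
- The second estimate in (2) gives an explicit rate in every case.

The weights $\sinh^\beta r$, and all the explicit weights listed in [SSY], satisfy the conditions on $f$ in (A) and (C).

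We do not settle nonconvex data in the range $k\ge3$, $1/k<\alpha\le1-2k/n$. This range is empty unless $n>2k^2/(k-1)$. In particular it is empty if $n\le9$ or $n\le2k+2$.

The main difficulty is the curvature estimate, for which we use two tools. The first is a concavity inequality for $\sigma_k$ (Proposition 4). The second is that, at a first singular time, the limiting normals at any point span a space of dimension at most $k$ (Proposition 7). This yields an auxiliary function that is a very strong subsolution but has small gradient.

## 2. Algebraic estimates

Order $\kappa\in\Gamma_k$ as $\kappa_1\ge\dots\ge\kappa_n$. Write $(\kappa|i)$ for $\kappa$ with $\kappa_i$ deleted. We use Maclaurin's inequalities and the following standard facts.

- $(\kappa|i)\in\Gamma_{k-1}$. Hence $\kappa_k+\dots+\kappa_n>0$, and $|\kappa_j|\le C\kappa_k$ for $j\ge k$.
- Increasing an entry preserves $\Gamma_k$. Hence $\kappa_n\ge-\frac{n-k}k\kappa_1$.
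- $(\sigma_k/\sigma_l)^{1/(k-l)}$ is concave on $\Gamma_k$ for $0\le l<k$, and $q_k=\sigma_k/\sigma_{k-1}$ is concave on $\Gamma_{k-1}$.

We also use the identity
$$\sum_j\kappa_j^2\,\partial_j\sigma_m=\sigma_1\sigma_m-(m+1)\sigma_{m+1}. \tag{3}$$
Put
$$g_i=\frac{\partial_i\sigma_k}{\sigma_k},\qquad g_{ij}=\frac{\partial_i\partial_j\sigma_k}{\sigma_k},\qquad \Pi=\frac{\kappa_1\cdots\kappa_{k-1}\kappa_k^2}{\sigma_k}.$$
Then $0<g_1\le\dots\le g_n$, $g_{ii}=0$, $g_{ij}\ge0$, and $(\kappa_i-\kappa_j)g_{ij}=g_j-g_i$.

**Lemma 3.** *With positive constants depending only on $n$ and $k$:*

- (a) *$|g_i\kappa_i^2-\kappa_i|\le C\Pi$ for all $i$, and $g_i\kappa_i^2\le C\Pi$ for $i\ge k$.*
- (b) *$g_i\kappa_i^2\ge c\Pi$ for $i\le k$, and $g_i\ge c\sum_jg_j\ge c'\sigma_k^{-1/k}$ for $i\ge k$.*
- (c) *$1/g_i\le\kappa_i+C\sigma_k^{1/k}$ for $i\le k$.*

*Proof.* (a) We have $\sigma_k(g_i\kappa_i^2-\kappa_i)=-\kappa_i\sigma_k(\kappa|i)$. This is a sum of products of $k+1$ distinct entries, each bounded by $C\sigma_k\Pi$. The second claim follows from
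$$\sigma_kg_j\le C\kappa_1\cdots\kappa_{k-1}\quad\text{for all }j. \tag{4}$$

(b) Let $D_m=\sigma_m^2-\sigma_{m+1}\sigma_{m-1}$. For any real vector $y$, identity (3) gives
$$(m+1)D_m(y)=\sigma_m(y)^2+\sum_jy_j^2D_{m-1}(y|j).$$
By induction, $(m+1)D_m(y)\ge\sigma_m(y_1^2,y_2^2,\dots)$. Thus for $i\le k<n$,
$$\sigma_k^2g_ig_n\ge\sigma_k^2(g_ig_n-g_{in})=D_{k-1}(\kappa|in)\ge\frac1k\Big(\frac{\kappa_1\cdots\kappa_k}{\kappa_i}\Big)^2 .$$
With (4) this proves the first claim, which is immediate when $k=n$. The case $i=k$, together with (4), gives $g_k\ge c\sum_jg_j$. The last inequality is Maclaurin's.

(c) We have $1/g_i=\kappa_i+q_k(\kappa|i)$. If the last term is positive, then $(\kappa|i)\in\Gamma_k$, and so $q_k(\kappa|i)\le C\sigma_k(\kappa|i)^{1/k}\le C\sigma_k^{1/k}$. ∎

For $x,y\in\mathbb R^n$ let $g(x)=\sum g_ix_i$ and $G(x,y)=g(x)g(y)-\sum g_{ij}x_iy_j$. Thus $G=-D^2\log\sigma_k\ge0$ and $G(\kappa,x)=g(x)$. Define
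$$\mathcal J=G(x,x)+2\sum_{\kappa_j<\kappa_1}\frac{g_jx_j^2}{\kappa_1-\kappa_j},\qquad \varpi=\kappa_1g_1,\qquad b=\frac{x_1}{\kappa_1}.$$

Lower bounds for such forms go back to Guan–Ren–Wang and Ren–Wang, and to R. Zhang in the semiconvex case. Yan [Y] obtained the constant $2k/n$ for the larger form $\mathcal J+g(x)^2$. We need bounds without that extra term, and give an independent proof. It uses the Marcus–Lopes recursion in the manner of Brändén [B], and a concavity argument of Guan–Li–Li [GLL].

**Proposition 4.** *Consider a sequence of pairs $(\kappa,x)$ with $\kappa\in\Gamma_k$ and $\sigma_k/\kappa_1^k\to0$. Assume $x_j=0$ whenever $j>1$ and $\kappa_j=\kappa_1$. Fix $N'>0$ with $N'+k>2$. Then $\varpi\ge1-o(1)$, and along a subsequence one of the following holds.*

**(I)** *$\varpi\to\infty$, and*
$$\mathcal J\ge\Big(\frac{2k}n-o(1)\Big)\varpi b^2,\qquad \frac{g(x)^2}{N'+k-1}-\mathcal J\le\Big(\frac1{N'}+o(1)\Big)b^2 .$$

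**(II)** *$\varpi$ is bounded, $\kappa_n/\kappa_1\to0$, and*
$$\mathcal J\ge(1-o(1))\varpi b^2,\qquad \frac{g(x)^2}{N'+k-1}-\mathcal J\le\Big(\frac1{N'}-1+o(1)\Big)b^2 .$$

*Proof.* By homogeneity take $\kappa_1=1$, so that $\varpi=g_1$ and $b=x_1$. Lemma 3(c) gives $g_1\ge1-o(1)$. Pass to a subsequence on which $g_1$ tends to infinity or is bounded.

*Step 1: the first inequality of (I).* Here $k<n$, because $g_1=1$ when $k=n$.

We claim that there are linear maps $L_j$ between Euclidean spaces, independent of $y$, such that
$$t^2q_k(y)=\min_\xi\sum_jy_j|L_j(t,\xi)|^2\qquad(y\in\Gamma_{k-1},\ t\in\mathbb R).$$
This is clear for $k=1$. For $k>1$, the numbers $Q_i=q_{k-1}(y|i)$ satisfy $y_i+Q_i>0$, and
$$kt^2q_k(y)=t^2\sum_i\frac{y_iQ_i}{y_i+Q_i}=\sum_i\min_{t_i}\big[y_it_i^2+Q_i(t-t_i)^2\big].$$
The claim follows by induction.

Let $\kappa'=(\kappa|1)$, $x'=(x|1)$ and $q=q_k(\kappa')$. Dots denote derivatives of $q_k$ at $\kappa'$ in the direction $x'$. Let $A_j$ and $B_j$ be the values of $L_j(1,\cdot)$ at minimizers for $y=\kappa'$ and $y=(1,\dots,1)$, respectively. Minimality gives $\sum\kappa_j\langle A_j,B_j-A_j\rangle=0$. Since $q_k(1,\dots,1)=(n-k)/k$ and $q>-1$,
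$$\sum\kappa_j|B_j-A_j|^2=\sum\kappa_j|B_j|^2-q\le\frac nk-\sum(1-\kappa_j)|B_j|^2 .$$
For any real $\theta$ and small $t$,
$$q_k(\kappa'+tx')\le\sum(\kappa_j+tx_j)\,|A_j+t\theta(B_j-A_j)|^2,$$
with equality at $t=0$. Hence $\partial_jq=|A_j|^2$, and
$$\begin{aligned}\tfrac12\ddot q&\le\frac nk\theta^2-2\theta\dot q+\sum\big[2\theta x_j\langle A_j,B_j\rangle-\theta^2(1-\kappa_j)|B_j|^2\big]\\&\le\frac nk\theta^2-2\theta\dot q+\sum_{\kappa_j<1}\frac{(\partial_jq)\,x_j^2}{1-\kappa_j}.\end{aligned}$$
Take $\theta=k\dot q/n$.

Since $\sigma_k=\sigma_{k-1}(\kappa')(\kappa_1+q)$ and $\log\sigma_{k-1}$ is concave and nondecreasing, we have $g_j\ge g_1\partial_jq$ and $G(x,x)\ge g_1^2(x_1+\dot q)^2-g_1\ddot q$. Therefore
$$\mathcal J\ge g_1^2(x_1+\dot q)^2+\frac{2k}ng_1\dot q^2\ge\frac{g_1x_1^2}{n/(2k)+1/g_1}.$$

*Step 2: the first inequality of (II).* By Lemma 3, $\Pi$ and all $g_i\kappa_i^2$ are bounded. Hence $\kappa_k^{k+1}\le\Pi\sigma_k\to0$.

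Along a subsequence, the entries with indices in $P=\{1,\dots,k-l\}$ have positive limits, and those with indices in the complement $S$ tend to $0$. Here $1\le l\le k-1$. For $a\in P$, $g_a$ is bounded. For $j\in S$, Lemma 3(c) and the ordering of the $g_j$ give $g_j\to\infty$.

Expand $\sigma_k=\sum_{i\ge0}\sigma_{k-l-i}(\kappa_P)\,\sigma_{l+i}(\kappa_S)$. Since $\Pi$ is bounded, $\sigma_{l+i}(\kappa_S)=O(\sigma_k\kappa_k^{i-1})$ for $i\ge1$. So
$$w=-\sigma_{k-l}(\kappa_P)\,\sigma_{l+1}(\kappa_S)/\sigma_k$$
is bounded, and the terms with $i\ge2$ are $o(\sigma_k)$. Collecting the monomials that omit $\kappa_a$, or that omit at least one of $\kappa_1,\kappa_a$, gives
$$\kappa_ag_a=1+\frac w{\kappa_a}+o(1)\quad(a\in P),\qquad \kappa_ag_{1a}=1+w+\frac w{\kappa_a}+o(1)\quad(a\in P\setminus\{1\}).$$
Applying (3) in the variables $\kappa_S$ gives
$$\sum_{j\in S}g_j\kappa_j^2=(l+1)w+o(1).$$
In particular $w\ge-o(1)$ and $g_1=1+w+o(1)$.

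For $a\in P$ and $j\in S$ we also have
$$\kappa_a^2g_{aj}=\kappa_a^2\,\frac{g_j-g_a}{\kappa_a-\kappa_j}=(\kappa_a+\kappa_j)g_j+O(1).$$
Differentiating (3) gives $\sum_ig_{ij}\kappa_i^2=(\sigma_1+(k-1)\kappa_j)g_j-k$. Subtracting the terms with $i\in P$ yields
$$\sum_{i\in S}g_{ij}\kappa_i^2=\big(\sigma_1(\kappa_S)+(l-1)\kappa_j\big)g_j+O(1).$$

Now set
$$\zeta=e_1-\frac1{l+1}\sum_{j\in S}\kappa_j^2e_j,\qquad \theta=1-\frac{\sigma_1(\kappa_S)}{l+1},\qquad z=\zeta+(\theta-g(\zeta))\kappa .$$
Both $\theta$ and $g(\zeta)$ tend to $1$. We have $G(z,x)=\sum Z_ix_i$, where $Z_i=\theta g_i-\sum_jg_{ij}\zeta_j$. The preceding formulas give
$$Z_1=1+2w+o(1),\qquad Z_a=o(1)\ \ (a\in P\setminus\{1\}),\qquad Z_j=-\frac{2\kappa_jg_j}{l+1}+O(1)\ \ (j\in S).$$
Consequently
$$G(z,z)=\sum Z_i\zeta_i+o(1)=1+2w+o(1),\qquad \sum_{i>1}\frac{(1-\kappa_i)Z_i^2}{2g_i}=\frac{2w}{l+1}+o(1).$$
Apply Cauchy–Schwarz to $Z_1x_1=G(z,x)-\sum_{\kappa_i<1}Z_ix_i$. This gives
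$$(1+2w+o(1))^2x_1^2\le(1+3w+o(1))\,\mathcal J .$$
Since $(1+2w)^2\ge(1+w)(1+3w)$, the inequality follows.

*Step 3: the second inequalities.* If $k=1$, then $g_1\to\infty$ and $\mathcal J\ge g(x)^2$, which suffices.

Let $k\ge2$. Suppose $\ell$ is linear and positive on $\Gamma_k$, and $(\sigma_k/\ell)^{1/(k-1)}$ is concave. Differentiating twice gives
$$G(x,x)\ge\xi^2+\frac{(g(x)-\xi)^2}{k-1},\qquad \xi=\frac{\ell(x)}{\ell(\kappa)} .$$
In case (I) take $\ell=\sigma_1$, so that $\ell(\kappa)\ge1$. In case (II) take $\ell=\partial_2\cdots\partial_k\sigma_k=\kappa_1+\sum_{j>k}\kappa_j$, so that $\ell(\kappa)\to1$. The second choice is allowed because $\sigma_k/\ell$ is the product of the $k-1$ positive concave functions $\kappa_i+q_{k-i+2}(\kappa|2,\dots,i)$, $2\le i\le k$.

In both cases $g_j\to\infty$, and hence $|x_j|\le o(1)\sqrt{\mathcal J}$, for each $j>1$ occurring in $\ell$. So with $\tilde x=x_1/\ell(\kappa)$,
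$$\mathcal J\ge(1-o(1))\Big[\tilde x^2+\frac{(g(x)-\tilde x)^2}{k-1}\Big].$$
Finally use
$$\frac{g(x)^2}{d+d'}\le\frac{\tilde x^2}d+\frac{(g(x)-\tilde x)^2}{d'},$$
with $d'=(k-1)/(1-o(1))$ and $d=N'+k-1-d'\to N'$. ∎

## 3. Estimates up to the speed

Let $[0,T)$ be the maximal interval on which (1) has a smooth star-shaped $k$-convex solution. Put
$$\Phi=f\sigma_k^\alpha,\qquad \Theta=\int_0^\rho s,\qquad u=\langle s\,\partial_\rho,\nu\rangle,\qquad v=s/u .$$
The radial graph satisfies $\rho_t=-v\Phi$. In a principal frame, $\nabla_iu=\kappa_i\nabla_i\Theta$ and $|\nabla\rho|^2=1-v^{-2}$. Define
$$a_i=\alpha\Phi g_i,\qquad \mathcal L=\partial_t-\sum a_i\nabla_i\nabla_i,\qquad \mathcal T=\sum a_i,\qquad \mathcal E=\sum a_i\kappa_i^2 .$$
Note that $\sum a_i\kappa_i=p\Phi$. With $F=\sigma_k^\alpha$, the standard evolution equations (see [SSY, §2] and [SY, §2]) are
$$\mathcal L\Phi=\Phi(\mathcal E-\varepsilon\mathcal T)-\frac{f'}{fv}\Phi^2,\qquad \mathcal L\Theta=(p-1)u\Phi-s'\mathcal T, \tag{5}$$
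$$\mathcal Lu=u\mathcal E-(1+p)s'\Phi+\frac{sf'}f|\nabla\rho|^2\Phi, \tag{6}$$
$$\begin{aligned}\mathcal Lh_i^i={}&f\ddot F(\nabla_ih,\nabla_ih)+2\nabla_if\,\nabla_iF+F\nabla_i\nabla_if\\&+(\mathcal E+\varepsilon\mathcal T)\kappa_i+(1-p)\Phi\kappa_i^2-\varepsilon(1+p)\Phi .\end{aligned} \tag{7}$$
Interpolation in the variable $\log r$ shows that (F) implies
$$(r\partial_r)^j(r^{-\beta}f-1)=O(r^{\delta/2})\quad\text{for all }j. \tag{8}$$
In particular $rf'/f\to\beta$.

**Lemma 5.** *Strict convexity is preserved in case (C), and strict $h$-convexity in case (D).*

*Proof.* We follow [LSW, SSY]. For $h>0$, the inverse concavity of $\sigma_k^{1/k}$ gives
$$\ddot F(B,B)+2\sum_{i,j}\dot F^{ii}B_{ij}^2/\kappa_j\ge(1+1/p)\dot F(B)^2/F$$
for every symmetric $B$. Also
$$\mathcal L(h^{-1})^n_n=-\kappa_n^{-2}\Big(\mathcal Lh_n^n+2\sum_{i,j}a_i(\nabla_nh_{ij})^2/\kappa_j\Big).$$
Insert (7) and complete the square in $\nabla_nF$. At almost every time, $m(t)=\min\kappa_n$ then satisfies
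$$m'\ge(1+p)\Phi\frac{\nabla_n\nabla_n\omega}\omega+(\mathcal E+\varepsilon\mathcal T)m+(1-p)\Phi m^2-\varepsilon(1+p)\Phi ,$$
with the right side evaluated at a minimum point. With $\eta=(\nabla_n\rho)^2\le1-v^{-2}$,
$$\nabla_n\nabla_n\omega=\eta\,\omega''+(1-\eta)\,\omega's'/s-m\,\omega'/v .$$

In case (C), $\omega's-\omega s'$ is nondecreasing and tends to $0$ at $r=0$. Hence $\omega's'/s\ge\varepsilon\omega$. It follows that $m'\ge-Cm$ on compact time intervals.

In case (D), $\omega'>0$, because $\omega'/\cosh(r/2)$ is nondecreasing and positive near $0$. Put $d=\tanh(\rho/2)$, so that $\coth\rho=(1+d^2)/(2d)$. Then
$$\eta\,\omega''+(1-\eta)\,\omega'\coth\rho\ge\omega'\Big(\frac d2+\frac{1-\eta}{2d}\Big)\ge\frac{\omega'}v .$$
Since $\mathcal E+\mathcal T\ge2p\Phi$, we get $m'\ge-C(m-1)$ on compact time intervals while $m\ge1$. ∎

**Lemma 6.** *In each of the cases (A)–(D), with constants independent of $T$,*
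$$\rho\asymp\lambda^{-1},\qquad v\le C,\qquad \Phi\asymp\lambda^{-1-\mu},\qquad \sigma_k\asymp\lambda^k .$$

*Proof. The radius.* Centred spheres evolve by
$$R'=-\gamma_0f(R)\big(s'(R)/s(R)\big)^p=-\gamma_0R^{1+\mu}(1+O(R^\delta)), \tag{9}$$
where we may assume $\delta\le2$. Integrate $(R^{-\mu})'$ if $\mu>0$, and $(\log R)'$ if $\mu=0$. This shows that $\lambda R$ tends to a positive limit with error $O(\lambda^{-c})$. The limit is $1$ if $\mu>0$. By the maximum principle, $\rho$ lies between two solutions of (9).

*The gradient.* At a critical point of $v$ with $v>1$, the vector $\nabla\rho$ is a principal direction with curvature $\kappa_*=s'/(sv)$. Let $a_*$ be the corresponding $a_i$. The first two derivatives of $\log s$ with respect to $\Theta$ are $s'/s^2$ and $-(1+s'^2)/s^4$. At such a point, therefore,
$$\mathcal L\log v=\frac{s'}{s^2}\mathcal L\Theta-\frac{\mathcal Lu}u+\frac{a_*}{s^2}(1-v^{-2}).$$
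By (5) and (6) this becomes
$$\mathcal L\log v=-\sum a_i(\kappa_i-\kappa_*)^2-(1-v^{-2})\Big[\frac{s'^2\mathcal T-a_*}{s^2}+v\Phi\Big(\log\frac f{s^{1+p}}\Big)'\Big]. \tag{10}$$
So $\max v$ is nonincreasing in case (A).

In the other cases $M_t$ is strictly convex. Then $\nabla\rho=0$ at a minimum of $u$, and hence $v\le s(\max\rho)/s(\min\rho)\le C$.

*The lower speed bound.* Since $s'=1+\varepsilon\Theta$, at a spatial minimum of $\Phi/s'$ the terms in (5) containing $\mathcal T$ cancel:
$$\mathcal L\log\frac\Phi{s'}=\mathcal E-\frac{f'}{fv}\Phi-\varepsilon(p-1)\frac{u\Phi}{s'}\ge-C\lambda\Phi .$$
Thus $Y=\lambda^{1+\mu}\min(\Phi/s')$ satisfies $\frac d{d\tau}\log Y\ge(1+\mu)\gamma_0-CY$. Hence $Y\ge c$.

*The upper speed bound.* We use Tso's quotient. Choose $u_0>0$ with $\lambda u\ge2u_0$, and put
$$Q=\log\frac{\lambda^\mu\Phi}{u-u_0/\lambda},\qquad Z=\lambda^{1+\mu}\Phi .$$
Then $e^Q\asymp Z\asymp(\sigma_k^{1/k}/\lambda)^p$. Lemma 3(c) gives $\mathcal E\ge c\Phi\kappa_1\ge c'\Phi\sigma_k^{1/k}$. At a spatial maximum of $Q$, equations (5) and (6) give
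$$\mathcal LQ\le C\lambda^{-\mu}+C\lambda\Phi-c\,\mathcal E\le\lambda^{-\mu}\big(C+CZ-c'Z^{1+1/p}\big).$$
Hence $Z\le C$. ∎

## 4. The normals at a finite singular time

In Sections 4 and 5 we suppose $T<\infty$. By Lemma 6, $\rho$, $u$, $\Phi$ and $\sigma_k$ lie between positive constants. By Lemma 3(b), $\mathcal T\ge c$. The graphs are uniformly Lipschitz in space and time, so they converge to a Lipschitz graph $M_T$.

Let $Y$ be a smooth ambient vector field. Put $J=\langle Y,\nu\rangle$ and $Y_i=\langle Y,e_i\rangle$. The Codazzi equation and $\partial_t\nu=\nabla\Phi$ give
$$\nabla_i\nabla_iJ=\sum_jY_j\nabla_jh_{ii}-\kappa_i^2J+O(1+|\kappa_i|),\qquad \partial_tJ=\sum_{i,j}a_iY_j\nabla_jh_{ii}+O(1).$$
Thus, with constants depending on $\|Y\|_{C^2}$,
$$\nabla_iJ=\kappa_iY_i+O(1),\qquad \mathcal LJ=J\mathcal E+O\Big(\sum a_i(1+|\kappa_i|)\Big). \tag{11}$$

**Proposition 7.** *Let $X_0\in M_T$. The limits of $\nu$ along sequences of points of $M_t$ tending to $X_0$, with $t\uparrow T$, span a space of dimension at most $k$.*

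The proof uses a mechanism from the interior gradient estimates of Korevaar and Chou–Wang. A critical point condition forces a negative principal curvature, and in that direction $\mathcal L$ does not degenerate.

*Proof.* Take local coordinates $x$ on $\mathbb S^n$ centred at the direction of $X_0$, and put $x_{n+1}=\rho(X_0)-\rho$. Then $M_t$ is a uniformly Lipschitz graph $x_{n+1}=w(x,t)$, with $w(0,T)=0$ and $h_{ij}=w_{ij}/v+O(1)$.

Let $\mathcal K$ be the compact set of limits of $Dw(x,t)$ as $(x,t)\to(0,T)$. Let $H(x)=\max_{q\in\mathcal K}q\cdot x$. We must show that the affine hull of $\mathcal K$ has dimension at most $k-1$.

*Step 1: $w(rx,T)/r\to H(x)$ locally uniformly as $r\downarrow0$.*

By the Lipschitz bound it suffices to treat one unit vector. After rotating the coordinates, let this be the first coordinate vector $e$, and put $H_0=H(e)$. The definition of $\mathcal K$ gives $\limsup w(re,T)/r\le H_0$. Suppose, for a contradiction, that
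$$w(re,T)\le(H_0-4d)r$$
for some $d>0$ and a sequence $r\to0$.

Write $x=(x_1,x')$, and let $L$ be a Lipschitz constant for $w(\cdot,T)-H_0x_1$. Choose a smooth function $\chi$ on $[-1,1]$ with
$$\chi'\ge\chi_0>0,\qquad \chi(0)=0,\qquad \chi(1)\le d,\qquad \chi(-1)\le-2L-2d .$$
Choose $B\ge\max\{2L+3d,\ L^2/(4d)\}$, and define the ambient function
$$\theta=\frac{x_{n+1}-H_0x_1}r+\chi\Big(\frac{x_1}r\Big)-B\,\frac{|x'|^2+T-t}{r^2}.$$
Consider $\theta$ on the part $\mathcal D_r$ of the flow where $|x_1|\le r$, $|x'|\le r$ and $T-r^2\le t<T$. There $w(x,t)=w(x,T)+O(r^2)$. For small $r$ in our sequence:

- $\theta\le-d$ on the parabolic boundary of $\mathcal D_r$. On the face $x_1=r$ this uses the assumption on $w(re,T)$.
- $\theta\to0$ as $(x,t)\to(0,T)$.
- $|\theta|\le C_0$, $|\bar\nabla\theta|\le C_0/r$ and $|\mathcal L\theta|\le C_0r^{-2}\mathcal T$, with $C_0$ independent of $r$.

The last bound follows from $\mathcal L\theta=Br^{-2}+(p-1)\Phi\,\bar\nabla_\nu\theta-\sum a_i\bar\nabla^2\theta(e_i,e_i)$.

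Let $Y=\partial_{x_1}+(H_0+\eta)\partial_{x_{n+1}}$ with $0<\eta<1$. Then $J=(w_{x_1}-H_0-\eta)/v$ and $r\bar\nabla_Y\theta\ge\chi_0$. Set
$$\Psi=J+\eta_1e^{\Lambda\theta}.$$
The constant $\Lambda\geq 1$ is fixed below. Given $\Lambda$, choose $\eta_1>0$ and then $\eta$ so that
$$C_0\eta_1e^{\Lambda C_0}\le\chi_0/2,\qquad 2\eta<\eta_1(1-e^{-\Lambda d}).$$

For small $r$ we have $J\le-c\eta$ on $\mathcal D_r$. So $\Psi<\eta_1e^{-\Lambda d}$ on the parabolic boundary. On the other hand, $J\ge-2\eta$ at points arbitrarily close to $(0,T)$. Hence $\Psi>\eta_1e^{-\Lambda d}$ at some point, at a time $t_1<T$. Therefore $\Psi$ has a positive maximum over $\mathcal D_r\cap\{t\le t_1\}$, attained off the parabolic boundary. We work at that point.

Put $\xi_i=r\nabla_i\theta$. Since $J<0<\Psi$, we have $|J|\le\eta_1e^{\Lambda C_0}$. Hence
$$\sum_i\xi_iY_i=r\bar\nabla_Y\theta-Jr\bar\nabla_\nu\theta\ge\chi_0/2 .$$
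By (11), the condition $\nabla\Psi=0$ reads
$$\eta_1\Lambda e^{\Lambda\theta}\xi_i=-r\kappa_iY_i+O(r).$$
So $\xi_iY_i\le O(r)$ whenever $\kappa_i\ge0$. For small $r$ there is therefore an index $i$ with $\kappa_i<0$ and $|\xi_i|\ge c$, where $c$ is independent of $\Lambda,\eta_1,\eta,r$. This index exceeds $k$. Lemma 3(b) then gives $\sum a_i\xi_i^2\ge c_1\mathcal T$, with $c_1$ independent of the same parameters.

Fix $\Lambda$ so that $C_0\Lambda-c_1\Lambda^2\le-1$. By (11) and $J\le-c\eta$, we have $\mathcal LJ\le C_\eta\mathcal T$. Thus
$$0\le\mathcal L\Psi\le\big(C_\eta-\eta_1e^{-\Lambda C_0}r^{-2}\big)\mathcal T .$$
This is false for small $r$, which proves Step 1.

*Step 2: the dimension bound.* Suppose the affine hull of $\mathcal K$ has dimension at least $k$. Let $q_0$ be a relative interior point of the convex hull of $\mathcal K$. Then $H(x)\ge q_0\cdot x+2c_0|\pi x|$ for some $c_0>0$ and some orthogonal projection $\pi$ of rank $k$. For small $\eta>0$ put
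$$\varphi(x)=q_0\cdot x+c_0|\pi x|^2-\eta|x-\pi x|^2 .$$
The function $H-\varphi$ vanishes at $0$ and is positive on $|x|=1$. By Step 1, for small $r$ the function $w(rx,T-r^2)/r-\varphi(x)$ has an interior minimum in the unit ball. There $D^2w\ge r^{-1}D^2\varphi$.

The induced metric is uniformly equivalent to the coordinate metric. So for small $r$ the min-max principle gives $\kappa_k\ge c/r$ and $\kappa_n\ge-C\eta/r$, with $c,C$ independent of $\eta$. Fix $\eta$ so small that the vector $(c,\dots,c,-C\eta,\dots,-C\eta)$, with $k$ entries equal to $c$, lies in $\Gamma_k$. By monotonicity $\sigma_k\ge c'r^{-k}$. This contradicts $\sigma_k\le C$. ∎

**Corollary 8.** *For each $K\ge2$ there are $t_0<T$ and a smooth bounded function $\psi$ on $M\times[t_0,T)$ such that*
$$|\nabla_i\psi|\le\frac{|\kappa_i|}K+C_K,\qquad \mathcal L\psi\le-cK\Pi+\frac{\mathcal E}K+C_K\mathcal T .$$
*The constant $c>0$ is independent of $K$.*

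*Proof.* By Proposition 7, each $X_0\in M_T$ has a neighbourhood $U$ carrying smooth orthonormal fields $E_1,\dots,E_{n+1-k}$ such that
$$\sum_l\langle E_l,\nu\rangle^2\le K^{-4}\quad\text{on }M_t\cap U,\text{ for }t\text{ near }T.$$
Cover $M_T$ by finitely many such sets $U_m$. Choose $\zeta_m\in C_c^\infty(U_m)$ with $\sum\zeta_m^2=1$ near $M_T$. Put
$$Y_{ml}=\zeta_mE_{ml},\qquad \psi=\frac K2\sum_{m,l}\langle Y_{ml},\nu\rangle^2,\qquad \vartheta_i=\sum_{m,l}\langle Y_{ml},e_i\rangle^2 .$$
For $t$ near $T$ we have $2\psi\le K^{-3}$, $\vartheta_i\le1$, and $\sum_{i=1}^n\vartheta_i\ge n+1-k-K^{-4}$. Hence $\sum_{i\le k}\vartheta_i\ge1/2$.

The gradient bound follows from (11) and Cauchy–Schwarz. Also by (11),
$$\mathcal L\psi\le2\psi\,\mathcal E-K\sum_i\vartheta_ia_i\kappa_i^2+C_K\sum_ia_i(1+|\kappa_i|).$$
Lemma 3(b) bounds the middle term by $-cK\Pi$. Young's inequality handles the last term. ∎

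## 5. Long-time existence

We show that $\kappa_1$ is bounded on $[0,T)$. Suppose not.

Let $Q=\log\kappa_1+\Xi$, where $\Xi$ is a bounded smooth function on $M\times[t_0,T)$, chosen below. There is a sequence of points, at times $t_j>t_0$, at which $Q$ attains its maximum over $M\times[t_0,t_j]$ and along which $\kappa_1\to\infty$. The symbols $o(\cdot)$ and $O(\cdot)$ refer to this sequence and may depend on $\Xi$. Constants written $c$ or $C$ do not depend on the parameters $K$ and $A$ used below.

### The basic inequality

At each point of the sequence, $\phi=\exp(\max Q-\Xi)$ touches $\kappa_1$ from above. Put
$$b_i=\nabla_i\log\phi=-\nabla_i\Xi,\qquad y_i=\nabla_i\log\Phi,\qquad x_j=\nabla_1h_{jj}.$$
We have $\partial_t\phi\le\partial_th_1^1$. By [BCD, Lemma 5], $\nabla_lh_{ij}=\delta_{ij}\nabla_l\phi$ whenever $\kappa_i=\kappa_j=\kappa_1$, and
$$\nabla_l\nabla_l\phi\ge\nabla_l\nabla_lh_{11}+2\sum_{\kappa_j<\kappa_1}\frac{(\nabla_lh_{1j})^2}{\kappa_1-\kappa_j}. \tag{12}$$
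By the Codazzi equation, $x_j=b_j=0$ if $j>1$ and $\kappa_j=\kappa_1$. So Proposition 4 applies, with $b=b_1$.

For $i=1$, the first three terms of (7) equal
$$\Phi\Big[y_1^2+\nabla_1\nabla_1\log f-\alpha G(x,x)-\alpha\sum_{i\ne j}g_{ij}(\nabla_1h_{ij})^2\Big],$$
and $|\nabla_1\nabla_1\log f|\le C\kappa_1$. In the last sum keep only the pairs $(1,j)$ and $(j,1)$. In (12) keep only the terms with $l=1$ or $l=j$. For $\kappa_j<\kappa_1$, the resulting coefficient of $b_j^2$ in $\mathcal L\log\phi$ is
$$a_j-2\kappa_1\frac{(a_j-a_1)+a_1}{\kappa_1-\kappa_j}=a_j\Big(1-\frac{2\kappa_1}{\kappa_1-\kappa_j}\Big).$$
This is positive only for $j\in I:=\{j:\kappa_j<-\kappa_1\}$. It is always at most $\gamma a_j$, where $\gamma=\max\{0,1-2k/n\}$.

Since $\alpha\Phi/\kappa_1=a_1/\varpi$ and $\log\phi+\Xi$ is constant, we obtain
$$0\le a_1\Big[b_1^2+\frac1\varpi\Big(\frac{y_1^2}\alpha-\mathcal J\Big)\Big]+\gamma\sum_{j\in I}a_jb_j^2+\mathcal E+(1-p)\Phi\kappa_1+C\mathcal T+\mathcal L\Xi . \tag{13}$$
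We also note that
$$\mathcal E\ge a_1\kappa_1^2=\alpha\varpi\Phi\kappa_1\to\infty,\qquad a_1+\sum_{j\in I}a_j\le\mathcal E/\kappa_1^2 . \tag{14}$$

### Case 1: $\alpha>1-2k/n$, or the solution is convex

If the solution is convex, then $I=\emptyset$ and $\varpi\le1$. So only alternative (II) occurs, and we may replace $\gamma$ by $0$.

In either situation we can choose $m>\max\{1,1/\alpha\}$ with $\gamma m<1$. Take
$$\Xi=-m\log\Phi+A\Theta .$$
For $A$ large, (5) gives
$$C\mathcal T+\mathcal L\Xi\le-m\mathcal E-m\sum a_iy_i^2+O(1).$$
Moreover $b_i=my_i+O(1)$.

By Proposition 4, the bracket in (13) is at most
$$(\gamma+o(1))b_1^2+o(1)y_1^2\quad\text{in (I)},\qquad o(1)b_1^2+(1/\alpha+o(1))y_1^2\quad\text{in (II)}.$$
Since $\gamma m^2<m$ and $1/\alpha<m$, both are at most $my_1^2+O(1)$. Likewise $\gamma b_j^2\le my_j^2+O(1)$.

By (14), $(1-p)\Phi\kappa_1\le(\max\{0,1/\alpha-1\}+o(1))\mathcal E$. Thus (13) gives
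$$0\le\big(\max\{1,1/\alpha\}-m+o(1)\big)\mathcal E,$$
a contradiction. This covers (B), (C), (D) and part of (A).

### Case 2: the rest of (A)

Now $\alpha<1$, and either $\alpha\le1/k$ or $k=2$. Put $N=1/\alpha-k+1$. Then $N>0$, and either $N\ge1$ or $k=2$.

Choose a constant $u_0>0$ with $u\ge2u_0$. With $\psi$ from Corollary 8, take
$$\Xi=-N\log(u-u_0)+\psi+A\Theta .$$
Let $z_i=\nabla_i\log(u-u_0)$, so that $|z_i|\le C|\kappa_i|$. Given $K$, choose $A$ large enough to absorb all multiples of $\mathcal T$. Then (5), (6) and Corollary 8 give
$$C\mathcal T+\mathcal L\Xi\le-(N+c-1/K)\mathcal E-Na_1z_1^2-cK\Pi+O(1). \tag{15}$$
For $i\in\{1\}\cup I$ we have
$$|b_i-Nz_i|\le(1/K+o(1))|\kappa_i|,\qquad\text{and hence}\qquad |b_i|\le C|\kappa_i|. \tag{16}$$

Choose $N'\in(0,N)$ with $N'+k>2$ and $1/N'\le1/N+1/K$. Since $y_1=\alpha g(x)+O(1)$ and $\alpha=1/(N+k-1)$,
$$\frac{y_1^2}\alpha\le\frac{g(x)^2}{N'+k-1}+O(1).$$
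We now use the second inequalities of Proposition 4.

*Alternative (I).* By (14) and (16), the terms of (13) preceding $C\mathcal T$ total at most $C\mathcal E$. Lemma 3(a) gives $\varpi\le1+C\Pi/\kappa_1$, so $\Pi/\kappa_1\to\infty$. It also gives $\mathcal E\le C(\kappa_1+\Pi)$, so eventually $\mathcal E\le C\Pi$. Then (13) and (15) yield
$$0\le(C-cK+o(1))\Pi .$$

*Alternative (II).* Eventually $I=\emptyset$. The first term of (13) is at most
$$a_1b_1^2\Big[\frac1N+\Big(1-\frac1N\Big)\Big(1-\frac1\varpi\Big)\Big]+\Big(\frac CK+o(1)\Big)\mathcal E .$$
By (16) and Lemma 3(a),
$$a_1b_1^2\,|1-1/\varpi|\le C\kappa_1|\varpi-1|\le C\Pi,\qquad \frac{a_1b_1^2}N-Na_1z_1^2\le\Big(\frac CK+o(1)\Big)\mathcal E .$$
Since $1-p=\alpha(N-1)$, the curvature terms combine to
$$(1-N)\mathcal E+(1-p)\Phi\kappa_1=(1-N)\Big[\alpha\Phi(g_1\kappa_1^2-\kappa_1)+\sum_{i\ge2}a_i\kappa_i^2\Big]\le C\Pi .$$
The last inequality uses Lemma 3(a). If $N\ge1$, the sum over $i\ge2$ has a favourable sign. If $k=2$, that sum is at most $C\Pi$. Altogether,
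$$0\le(C-cK)\Pi+\Big(\frac CK-c+o(1)\Big)\mathcal E .$$

The constants $c,C$ depend neither on $K$ nor on the sequence. Fixing $K$ large at the outset makes both alternatives impossible.

### Continuation

We have shown that $\kappa$ stays in a compact subset of $\Gamma_k$. So $\rho$ is bounded in $C^2$ and its equation is uniformly parabolic. The Krylov–Safonov estimate makes $\rho_t$ uniformly Hölder continuous.

On each time slice, $\sigma_k^{1/k}=(-\rho_t/(vf))^{1/p}$ is then a concave uniformly elliptic equation for $-\rho$ with Hölder data. The Evans–Krylov–Caffarelli estimate gives a uniform spatial $C^{2,\vartheta}$ bound. Interpolation with $|\rho_t|\le C$ gives Hölder continuity of $D^2\rho$ in time. Schauder estimates then bound all derivatives up to time $T$.

The solution therefore extends past $T$, a contradiction. Hence $T=\infty$.

## 6. Convergence

*Uniform convergence.* If $\mu>0$, comparison with (9) already gives $\lambda\rho=1+O(e^{-c\tau})$.

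Let $\mu=0$, so that $\tau=t$. At a maximum of $v$ with $v>1$, some principal direction orthogonal to $\nabla\rho$ has $g_i\ge c/\lambda$. For $k<n$ this follows from Lemma 3(b). For $k=n$ it holds because the product of the other principal curvatures is $\sigma_n/\kappa_*\le C\lambda^{n-1}$.

By Lemma 6, the first term in the square bracket of (10) is therefore at least $c$. The second tends to $0$ by (8). Hence $\max v-1$ decays exponentially, and so does $\max\rho/\min\rho-1$.

Put $m_+=\log(\lambda\max\rho)$ and $m_-=\log(\lambda\min\rho)$. The maximum principle and (9) give $m_+'\le Ce^{-ct}$ and $m_-'\ge-Ce^{-ct}$. Together with $0\le m_+-m_-\le Ce^{-ct}$, this shows that $m_\pm$ converge exponentially to a common limit.

So in both regimes $\lambda\rho=R_\infty+O(e^{-c\tau})$.

*Smooth convergence.* The function $\tilde\rho=\lambda\rho$ solves
$$\partial_\tau\tilde\rho=\gamma_0\tilde\rho-\lambda^\beta f(\tilde\rho/\lambda)\,v\,\sigma_k^\alpha(\kappa/\lambda). \tag{17}$$
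Here $v$ and $\kappa/\lambda$ are the graph factor and the curvatures of $\tilde\rho$ in the warped product with warping function $\lambda s(r/\lambda)$. Extend $\sigma_k^\alpha$ by zero outside $\Gamma_k$, so that (17) is degenerate parabolic everywhere.

Near the 2-jet of the constant $R_\infty$, the right side of (17) is uniformly elliptic. By (8) it converges there exponentially, with all derivatives, to the Euclidean operator with $f=r^\beta$.

We use Y. Wang's parabolic version of Savin's small perturbation theorem [W, Theorem 1.1], in the following form.

> Let $\mathcal F(D^2z,Dz,z,x,t)$ be degenerate elliptic, with $\mathcal F(0,0,0,x,t)=0$. Suppose that, where its first three arguments have size less than $\delta_0$, it is uniformly elliptic and has bounded derivatives up to order two. Then every viscosity solution of $z_t=\mathcal F$ in the unit cylinder $Q_1$ with sufficiently small supremum norm satisfies $\|z\|_{C^2(Q_{1/2})}\le\delta_0$ and $\|z\|_{C^{2,1/2}(Q_{1/2})}\le C$. The constants depend only on $n$ and the stated bounds.

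Choose a solution $R$ of (9), defined for large $t$, with $\lambda R\to R_\infty$. When $\mu=0$ this is arranged by a time translation. The theorem applies in coordinate charts to $z=\lambda(\rho-R)$, uniformly for large $\tau$. Schauder theory then bounds all derivatives of $z$.

As a difference of two solutions of (17), $z$ now solves a homogeneous linear uniformly parabolic equation whose coefficients are bounded with all derivatives. Hence $\|z\|_{C^j}\le C_je^{-c\tau}$. This proves the first estimate in (2).

*The explicit rate.* Let $\xi$ be a Killing field of $\mathbb S^n$, and put $y=\xi\tilde\rho$. Then $y$ has mean zero. Since (17) is rotation invariant, $y$ solves its linearization. Using $R_\infty^\mu=1$, this reads
$$\partial_\tau y=\gamma_0\Big(\frac pn\Delta y-\mu y\Big)+\mathcal Ry,$$
where $\mathcal R$ is a second-order operator whose coefficients are $O(e^{-c\tau})$ in $C^1$.

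Integrate by parts and use $\int|Dy|^2\ge n\int y^2$. For large $\tau$,
$$\frac d{d\tau}\int y^2\le\big(-2\gamma_0(p+\mu)+Ce^{-c\tau}\big)\int y^2 .$$
Since $p+\mu=\beta-1$, we get $\|y\|_{L^2}\le Ce^{-(\beta-1)\gamma_0\tau}$. Linear parabolic estimates give the same rate in every $C^j$. Killing fields span each tangent space of $\mathbb S^n$, so the second estimate in (2) follows. This completes the proof of Theorem 1. ∎

## 7. Proof of Proposition 2

Let $(f/s^{1+p})'(r_0)<0$. Use Cartesian coordinates $(y,z)\in\mathbb R^n\times\mathbb R$ centred at $o$, taken in the Klein model if $\varepsilon=1$. The cone $|y|=z$ has $n-1$ positive principal curvatures and one zero curvature, so it is $k$-convex. On it $u=0$. Let $z_0$ be the height at which $\rho=r_0$ on the cone.

Choose $0<z_1<z_2<z_0<z_3$, with $z_3$ close to $z_0$. Let $\chi$ be a smooth convex function that vanishes for $z\ge z_2$ and is affine and positive for $z\le z_1$. Consider the hypersurface
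$$|y|=Y(z):=z+\eta\chi(z),\qquad 0\le z\le z_3 .$$
For small $\eta>0$ it is $k$-convex, because it is conical outside $[z_1,z_2]$ and $C^2$-close to the cone on that interval.

Close both ends with short smooth convex caps of revolution that are strictly convex at the poles. The resulting hypersurface is $k$-convex and encloses $o$. The sign of $u$ is that of $Y-zY'$. This is nonnegative on $[0,z_3]$, and also on the caps because $(Y-zY')'=-zY''$.

Flow this hypersurface by (1) for a short time. Near height $z_0$ we initially have $u\equiv0$ and $|\nabla\rho|=1$. Equation (6) does not require star-shapedness, and at that height it gives
$$\partial_tu\big|_{t=0}=s\,\Phi\,\Big(\log\frac f{s^{1+p}}\Big)'(r_0)<0 .$$
So $u$ becomes negative.

The outer parallel hypersurfaces of the initial hypersurface, at small distance, are $k$-convex and have $u>0$. They are therefore star-shaped. By continuous dependence on the initial data, their flows also develop points with $u<0$. ∎
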